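\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{ass}[subsubsection]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Cl}{\mathrm{Cl}}
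\newcommand{\pr}{\mathrm{pr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\fkq}{\mathfrak{q}}
\newcommand{\fkr}{\mathfrak{r}}
\newcommand{\ov}[1]{\overline{#1}}

\title{Level raising on quaternionic Shimura varieties and the ordinary congruence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhou's level raising theorem for the motivic cohomology of quaternionic Shimura varieties of even dimension, and we remove one of its hypotheses. The proof rests on the shape of the Hecke correspondences over the ordinary locus, which we use at the level raising prime and at an auxiliary prime. It does not need the Hecke orbit conjecture, a crystalline comparison theorem, the geometry of Iwahori level models, or any intersection matrix.
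\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main Theorem}
This paper contains a new proof of the main theorem of \cite{Zhou}. That theorem realizes level raising for Hilbert modular forms by higher Chow cycles supported on the supersingular locus of a quaternionic Shimura variety.

Let $F$ be a totally real field of even degree $g$, and let $p$ be a prime which is inert in $F$. Put $\fkp=p\calO_F$ and $q=p^g$. Fix a totally indefinite quaternion algebra $B$ over $F$ which is split at $\fkp$; the case $B=M_2(F)$ is allowed. Put $G=\mathrm{Res}_{F/\Q}B^\times$, and let $K=K_pK^p\subset G(\A_f)$ be a sufficiently small compact open subgroup with $K_p=GL_2(\calO_{F_\fkp})$. The Shimura variety $\Sh_K(G)$ has good reduction at $p$. We denote its special fiber over $\F_q$ by $X_\emptyset$.

Let $\Pi$ be a cuspidal automorphic representation of $GL_2(\A_F)$ of parallel weight $2$, defined over a number field $\mathbf{E}$. Let $\lambda$ be a prime of $\mathbf{E}$ with residue field $k$ of characteristic $l$, and let $\ov\rho_{\Pi,\lambda}$ be the residual Galois representation. Choose a finite set $\rmR$ of places of $F$ outside which $\Pi$ is unramified and $K$ is hyperspecial. The Hecke algebra $\bfT_\rmR=\Z[T_\fkq,S_\fkq:\fkq\notin\rmR]$ acts on $\Pi$ through a character, whose reduction we call $\phi:\bfT_\rmR\to k$. Put $\fkm=\ker\phi\cap\bfT_{\rmR\cup\{\fkp\}}$ and
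$$\Cl(K)=F^\times\backslash\A_{F,f}^\times/(\A_{F,f}^\times\cap K).$$
The following two sets of conditions are those of \cite[\S4.1, \S5.3]{Zhou}.

\begin{ass}\label{ass:l}
(1) $l$ is prime to $\rmR$, to the discriminant of $F$ and to $|\Cl(K)|$.

(2) $l\geq g+2$.

(3) $\ov\rho_{\Pi,\lambda}$ satisfies the large image condition $\mathbf{LI}_{\mathrm{Ind}\,\ov\rho}$ of \cite[Proposition 0.1]{Dim05}, recalled in \S\ref{sec:Ihara statement}.

(4) $B$ is split and $K$ is hyperspecial above $l$.
\end{ass}

\begin{defn}\label{def:lr}
We call $p$ a \emph{$\lambda$-level raising prime} if:

(1) $p$ is inert in $F$, $p\neq l$ and $\fkp\notin\rmR$;

(2) $l\nmid\prod_{i=1}^g(q^{2i}-1)$;

(3) $\phi(T_\fkp)^2=(q+1)^2$ and $\phi(S_\fkp)=1$;

(4) $l\nmid q^n-1$, where $n$ is the order of the $q$-Frobenius on the Shimura sets of \S\ref{sec:lr subgroup}.
\end{defn}

After localization at $\fkm$, the geometric cohomology of $X_\emptyset$ is concentrated in degree $g$ (Proposition \ref{prop:vanishing}). The cycle class map therefore gives an Abel--Jacobi map
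$$\mathrm{AJ}_\fkm:\Ch^{g/2+1}(X_\emptyset,1,k)_\fkm\to\rmH^{g+1}(X_\emptyset,k(g/2+1))_\fkm\cong\rmH^1\big(\F_q,\rmH^g(\ov X_\emptyset,k(g/2+1))_\fkm\big).$$
Zhou defines a subgroup $\Ch_{\mathrm{lr}}^{g/2+1}(X_\emptyset,1,k)$ of the higher Chow group, using rational functions on the supersingular locus. We recall it in \S\ref{sec:lr subgroup}.

\begin{thm}\label{thm:main}
Let Assumption \ref{ass:l} hold, and let $p$ be a $\lambda$-level raising prime. Then the restriction of $\mathrm{AJ}_\fkm$ to $\Ch_{\mathrm{lr}}^{g/2+1}(X_\emptyset,1,k)_\fkm$ is surjective. In particular, so is the induced map
$$\Ch_{\mathrm{lr}}^{g/2+1}(X_\emptyset,1,k)/\fkm\to\rmH^1\big(\F_q,\rmH^g(\ov X_\emptyset,k(g/2+1))/\fkm\big).$$
\end{thm}

The second assertion is \cite[Theorem 1.1.1]{Zhou}. It is proved there under the further hypothesis that $\rmH^g(\ov X_\emptyset,k)/\fkm$ has dimension $2^g\dim\Pi_B^K$, where $\Pi_B$ is the Jacquet--Langlands transfer of $\Pi$. We do not need this hypothesis. The first assertion is proved in \cite{Zhou} for $g=2$.

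\subsection{Proof of main result and the congruence relation}
The argument of \cite{Zhou} has three parts. First, following the work of Liu--Tian \cite{LT} for odd $g$, the theorem is reduced to Shimura surfaces by means of the intersection matrix of Goren--Oort cycles \cite{TX1} and a dimension count. Next, the Abel--Jacobi map of a surface is related to Ihara's Lemma through a global description of the special fiber at Iwahori level. Finally, Ihara's Lemma is proved by the method of Diamond--Taylor \cite{DT}. This step requires Faltings' comparison theorem, the Hecke orbit conjecture for ordinary points, and intersection numbers in characteristic $l$. For Hilbert modular surfaces the lemma is quoted from \cite{Dim09}.

We replace all three parts by a study of the Hecke correspondences over the ordinary locus. Let $X$ be the special fiber, at an inert prime, of a quaternionic Shimura variety of even dimension $d$. Let $\alpha,\beta$ be the roots of the Hecke polynomial at that prime. Over the ordinary locus, and up to a central twist, Frobenius satisfies the quadratic equation with roots $\alpha^d$ and $\beta^d$. On the whole of $X$ the equation fails by an algebraic cycle, and each irreducible component of that cycle lies over a single Goren--Oort divisor. Hence \emph{the quadratic equation holds for every cohomology class which vanishes on each Goren--Oort divisor}. This is Theorem \ref{thm:congruence}(1). The three parts now go as follows.

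\begin{enumerate}
\item At $p$ we have $\{\alpha^d,\beta^d\}=\{1,q^d\}$. The target of the Abel--Jacobi map is dual to the Frobenius eigenspace for $q^{d/2-1}$. If $d\geq4$, a non-zero class in this eigenspace must therefore be non-zero on some Goren--Oort divisor. This lowers $d$ by $2$.

\item If $d=2$, we must show that a Frobenius invariant class with compact support in the ordinary locus dies on $X$. Over that locus, the Hecke correspondence of $\diag(p^{-1},p)$ is supported on the diagonal, the graph of a twisted Frobenius, and its transpose. So the two pullbacks of the class to the correspondence agree.

\item A class with this property vanishes on the supersingular curves at every \emph{other} good inert prime $r$, by strong approximation. So Frobenius at $r$ has at most two eigenvalues on the space of such classes. If the space is non-zero, the large image condition produces three eigenvalues for a suitable $r$. This proves Ihara's Lemma.
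\end{enumerate}

Beyond standard facts on \'etale cohomology and Shimura varieties, we quote three things: Tian--Xiao's description of the Goren--Oort strata, which is needed even to state Theorem \ref{thm:main}; the classical description of the cohomology with characteristic zero coefficients; and the lifting of the slope filtration of an ordinary $p$-divisible group. No result of \cite{Zhou} is used. We do not reprove the Hecke orbit conjecture, and we prove Ihara's Lemma only at level raising primes.

\begin{rem}
Several of these ideas have antecedents. Congruence relations on the ordinary locus, expressed through the Satake transform, are due to Faltings--Chai \cite[Chapter VII]{FC}, Wedhorn \cite{Wed} and Moonen \cite{Mo}; see also \cite{Lee}. The link between Frobenius invariant classes and Ihara's Lemma goes back to Ihara and Ribet for curves, and is made for surfaces in \cite[\S5.4]{Zhou}. The use of strong approximation on Shimura sets is classical \cite{Tay,DT}.

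The closest recent work is that of Tao on unitary analogues of Theorem \ref{thm:main}. In \cite{Tao1} he deduces an indefinite Ihara Lemma from a definite one by reducing at an auxiliary inert prime, as we do in (3). His transfer uses a mod $l$ form of the Tate conjecture and an equality of automorphic multiplicities, and the passage to level raising uses models with parahoric level. In \cite{Tao2} he passes by excision to the complement of the basic locus, as we do in (2), and he also considers Frobenius eigenvalues on Jordan--H\"older factors. That proof rests on the categorical local Langlands correspondence and on Yang's Ihara Lemma \cite{Yang}. Here the congruence relation takes the place of these tools.
\end{rem}

\subsection{Outline of paper}
In \S2 we collect the results of Tian--Xiao that we use. The congruence relation is proved in \S3, and Ihara's Lemma in \S4. In \S5 we recall the level raising subgroup and prove Theorem \ref{thm:main}.

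\subsection{Notations}
\begin{itemize}
\item $\Sigma_\infty$ is the set of real places of $F$. We write $\tilde F\subset\Qbar\subset\mathbb{C}$ for the Galois closure of $F$, and $\Gamma=\Gal(\Qbar/\tilde F)$.
\item For a scheme $Y$ over $\F_q$, we put $\ov Y=Y\otimes\Fpbar$ and write $\Fr$ for the $q$-Frobenius endomorphism. Cohomology is \'etale, and $\rmH^\bullet(Y,-)$ is absolute cohomology. Endomorphisms act on cohomology by pullback, so $\Fr$ acts as the geometric Frobenius.
\item $\calO=\calO_{F_\fkp}$, $\Z_q=W(\F_q)$ and $W=W(\Fpbar)$. We fix an algebraic closure $\Omega$ of $W[1/p]$, with ring of integers $\calO_\Omega$.
\item A system of Hecke eigenvalues in $\ov k$ is \emph{Eisenstein} if it is attached to a sum of two Galois characters.
\end{itemize}

\section{Quaternionic Shimura varieties and Goren--Oort strata}

The material in this section is taken from \cite{TX} and \cite{TX1}.\footnote{The paper \cite{TX1} is written for odd $p$. We rely on its constructions just as \cite{Zhou} does. Our own arguments make no use of the parity of $p$.} Here and in \S3, $p\neq l$ may be any prime which is inert in $F$ and at which $B$ is split and $K$ is hyperspecial. An isomorphism $\mathbb{C}\cong\Qbar_p$ identifies $\Sigma_\infty$ with the set of embeddings $\calO\to W$. The Frobenius $\sigma$ of $W$ permutes these cyclically.

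\subsection{Basics on quaternionic Shimura varieties}\label{sec:basics}
Let $\rmT\subset\rmS\subset\Sigma_\infty$ with $|\rmS|$ even. Let $B_\rmS$ be the quaternion algebra ramified at $\rmS$ and at the places where $B$ is ramified. Put $G_\rmS=\mathrm{Res}_{F/\Q}B_\rmS^\times$, and identify $G_\rmS(\A_f)$ with $G(\A_f)$. There is a Shimura variety $\Sh_K=\Sh_K(G_{\rmS,\rmT})$ over $\tilde F$, of even dimension $d=g-|\rmS|$. The set $\rmT$ modifies the Deligne homomorphism by a central cocharacter, so it only changes the Galois action by a central twist. We write $\Sh=\varprojlim_K\Sh_K$.

The variety $\Sh_K$ has a smooth integral canonical model $\scrS_K$ over $\Z_q$, whose special fiber we call $X$. The prime-to-$p$ Hecke maps extend to finite \'etale maps of these models. The center acts through $\Cl(K)$. In particular $S_\fkp$, the translation by $p\in F_\fkp^\times$, is an automorphism of $\scrS_K$ of finite order.

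The scheme $\scrS_K$ is proper unless $B_\rmS=M_2(F)$. In that case it is the complement of a relative normal crossings divisor in a smooth proper scheme \cite{Rap}, \cite[\S1]{Dim05}. So in all cases $\ov X$ and $\Sh_{K,\Qbar}$ have the same cohomology with coefficients in $k$, with or without compact supports. In this way $T_\fkp$ acts on $\rmH_c^d(\ov X,k)$.

\subsection{Unitary Shimura varieties}\label{sec:unitary}
The model $\scrS_K$ is built from a CM extension $E/F$ which is split at $\fkp$. Put $T_F=\mathrm{Res}_{F/\Q}\mathbb{G}_m$, $T_E=\mathrm{Res}_{E/\Q}\mathbb{G}_m$ and $G''=(G_\rmS\times T_E)/T_F$. The reduced norm $\nu$ extends to the character $(b,t)\mapsto\nu(b)t\bar t$ from $G''$ to $T_F$. Let $G'\subset G''$ be the preimage of $\mathbb{G}_m$.

Let $\scrS$, $\scrS_E$, $\scrS'$, $\scrS''$ be the integral models over $\Z_q$ of the Shimura varieties for $G_\rmS$, $T_E$, $G'$, $G''$, with hyperspecial level at $p$ and infinite level away from $p$. The level of $\scrS''$ at $p$ is $K_p\cdot\calO_{E,p}^\times$. We use the following facts from \cite[\S\S2--3]{TX} and \cite[\S2]{TX1}.

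\begin{itemize}
\item[(U1)] The natural maps of generic fibers extend to morphisms $\scrS\times\scrS_E\to\scrS''\leftarrow\scrS'$ over $\Z_q$. They induce isomorphisms between geometric connected components. The group $G''(\A_f^p)$ permutes the geometric components of $\scrS''$ transitively (see also \cite[Lemma 2.2.5]{Kis}).

\item[(U2)] $\scrS'$ is a moduli space of polarized abelian schemes $A$ with an action of an order of $M_2(E)$ and a prime-to-$p$ level structure. We have $A[p^\infty]=\scrG^2\times(\scrG^\vee)^2$, where $\scrG$ is a $p$-divisible $\calO$-module of $\calO$-height $2$. The rank $s_\tau\in\{0,1,2\}$ of $\mathrm{Lie}(\scrG)_\tau$ is constant, and $s_\tau=1$ exactly when $\tau\notin\rmS$. In the decomposition $G'(\Q_p)=GL_2(F_\fkp)\times\Q_p^\times$, the first factor corresponds to the rational Tate module of $\scrG$, and the second is the similitude factor.
\end{itemize}

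\subsection{Goren--Oort divisors and Goren--Oort cycles}\label{sec:GO}
Suppose that $d>0$. Let $M=\bigoplus_\tau M_\tau$ be the covariant Dieudonn\'e module of $\scrG$ at an $\Fpbar$-point of $\scrS'$. Thus $M_\tau/VM_{\sigma\tau}$ has dimension $s_\tau$. The \emph{essential Verschiebung} $V_{\mathrm{es}}:M_{\sigma\tau}\to M_\tau$ is $p^{-1}V$ if $s_\tau=2$, and $V$ otherwise. It is bijective for $\tau\in\rmS$. For $\tau\notin\rmS$, its image in $M_\tau/p$ is a line $\omega_\tau$.

For $\tau\notin\rmS$, let $\tau^-=\sigma^{-n_\tau}\tau$ be the first of $\sigma^{-1}\tau,\sigma^{-2}\tau,\dots$ which is not in $\rmS$. The partial Hasse invariant at $\tau$ is the map $V_{\mathrm{es}}^{n_\tau}:\omega_\tau\to\omega_{\tau^-}$. Its vanishing locus transfers through (U1) to the \emph{Goren--Oort divisor} $D_\tau\subset X$, which is stable under prime-to-$p$ Hecke correspondences. We put $D=\bigcup_{\tau\notin\rmS}D_\tau$, and we call $U=X-D$ the \emph{ordinary locus}.

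\begin{thm}[{\cite[Theorem 5.2]{TX}, \cite[\S2]{TX1}}]\label{thm:GO}
Let $X_\tau$ be the special fiber attached to $(\rmS\cup\{\tau,\tau^-\},\rmT\cup\{\tau\})$. There is a $\bbP^1$-bundle $\pi_\tau:D_\tau\to X_\tau$ over $\F_q$, compatible with the prime-to-$p$ Hecke maps.
\end{thm}

Starting from $X_\emptyset$, choose a Goren--Oort divisor, then a Goren--Oort divisor of its base, and so on. Taking preimages, we obtain after $g/2-1$ steps a diagram
\begin{equation}\label{eq:GO cycle}
X_\fka\xleftarrow{\ \pi_\fka\ }Z(\fka)\xrightarrow{\ i_\fka\ }X_\emptyset.
\end{equation}
Here $X_\fka$ is the special fiber of a Shimura surface, $\pi_\fka$ is an iterated $\bbP^1$-bundle, and $i_\fka$ is a closed immersion. The diagram depends only on the periodic semi-meander $\fka$ whose arcs join the successive pairs $\tau^-,\tau$ \cite[Proposition 2.32, \S3.7]{TX1}. The $Z(\fka)$ are the \emph{Goren--Oort cycles} of codimension $g/2-1$.

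In the proof of Proposition \ref{prop:vanishing} we also need the strata at a split prime. Let $B'$ be any quaternion algebra over $F$, split at $d>0$ real places, and fix a sufficiently small level. Let $r$ be an odd prime which is totally split in $F$, and above which $B'$ is split and the level is hyperspecial. The real places $\tau$ then correspond to the primes $\fkr_\tau$ above $r$. The geometric special fiber at $r$ has divisors $D_\tau$, one for each real place at which $B'$ splits, with the following properties \cite[Theorem 5.2, \S6]{TX}.

\begin{itemize}
\item[(S1)] For $J\neq\emptyset$, the intersection $D_J=\bigcap_{\tau\in J}D_\tau$ is Hecke equivariantly isomorphic to the geometric special fiber of a smooth proper model of a quaternionic Shimura variety of dimension $d-|J|$. For $\tau\in J$, its quaternion algebra is ramified at $\fkr_\tau$, and its level is maximal there.

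\item[(S2)] The complement of $\bigcup_\tau D_\tau$ in the minimal compactification is affine. Indeed, a power of the product of the partial Hasse invariants is a section of a power of the ample Hodge bundle, and it does not vanish at the cusps, if there are any.
\end{itemize}

\section{The congruence relation}

\subsection{Statement of the congruence relation}
We keep the notation of \S\ref{sec:basics}, with $d>0$. For $h\in GL_2(F_\fkp)$, put $K_h=K\cap hKh^{-1}$. Let
$$\pr_1,\pr_2:\Sh_{K_h}\to\Sh_K$$
be the maps induced by $y\mapsto y$ and $y\mapsto yh$. The double coset $K_phK_p$ acts on cohomology by $\pr_{1*}\pr_2^*$. Define $t_d\in\Z[T_\fkp,S_\fkp]$ by
$$t_d=\alpha^d+\beta^d,\qquad\text{where }\alpha+\beta=T_\fkp\text{ and }\alpha\beta=qS_\fkp.$$

\begin{thm}\label{thm:congruence}
(1) There is an integer $c$ such that $\Phi=S_\fkp^{-c}\Fr$ satisfies
$$(\Phi^2-t_d\Phi+q^dS_\fkp^d)\,\xi=0$$
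for every $\xi\in\rmH^d_c(\ov X,k)$ whose restriction to each $\ov D_\tau$ is zero.

(2) Let $d=2$ and $h=\diag(p^{-1},p)$. Suppose that $\xi\in\rmH_c^2(\ov X,k)$ is the image of a class in $\rmH^2_c(\ov U,k)$ which is fixed by $\Fr$ and $S_\fkp$. Then $\pr_1^*\xi=\pr_2^*\xi$ in $\rmH^2_c(\Sh_{K_h,\Qbar},k)$.
\end{thm}

\subsection{Analysis at ordinary points}
Both parts will follow from a statement about points. We say that $y\in\Sh(\Omega)$ has \emph{good reduction} if its image in $\Sh_K(\Omega)$ lies in $\scrS_K(\calO_\Omega)$. We then write $\ov y\in X(\Fpbar)$ for the reduction, and we call $y$ \emph{ordinary} if $\ov y\in U$. A matrix has \emph{type} $(i,j)$ if it has the form $\left(\begin{smallmatrix}p^i&*\\0&p^j\end{smallmatrix}\right)$. By the Iwasawa decomposition, every coset in $GL_2(F_\fkp)/K_p$ contains such a matrix, for a unique $(i,j)\in\Z^2$.

\begin{prop}\label{prop:points}
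(1) The set of points with good reduction and the set of ordinary points are stable under $GL_2(F_\fkp)$.

(2) There is an integer $c$ with the following property. For each $x\in U(\Fpbar)$ there are points $x_{i,j}\in U(\Fpbar)$, indexed by $\Z^2$, such that
$$x_{0,0}=x,\qquad S_\fkp(x_{i,j})=x_{i+1,j+1},\qquad\Fr(x_{i,j})=x_{i+c,\,j+c+d}.$$
Moreover, every lift of $x$ to $\scrS_K(\calO_\Omega)$ has a preimage $y\in\Sh(\Omega)$ such that $\ov{yb}=x_{i,j}$ for all $(i,j)$ and all $b$ of type $(i,j)$.
\end{prop}

\begin{proof}
\emph{Step 1: $p$-divisible groups over $\Fpbar$.} Let $\scrG$ and $M$ be as in \S\ref{sec:GO}, and let $e$ be the number of $\tau$ with $s_\tau=2$. The partial Hasse invariants are all non-zero if and only if $V_{\mathrm{es}}^g=p^{-e}V^g$ is not topologically nilpotent. This condition depends only on the isogeny class of $\scrG$.

Suppose that it holds. The Fitting decomposition for $V_{\mathrm{es}}$ gives $M=M_1\oplus M_2$, with $V_{\mathrm{es}}$ topologically nilpotent on $M_1$ and bijective on $M_2$. We have $M_1\neq0$ because $d>0$. Hence $\scrG=\scrG_1\times\scrG_2$, where both factors have $\calO$-height $1$, and
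$$V^gM_1=p^{d+e}M_1,\qquad V^gM_2=p^eM_2.$$
So the $q$-Frobenius isogenies of $\scrG_1$ and $\scrG_2$ are $p^{d+e}$ and $p^e$ times isomorphisms. The two slopes differ, so every quasi-isogeny respects the decomposition.

\emph{Step 2: the unitary Shimura variety.} Let $A$ be an $\calO_\Omega$-point of $\scrS'$ with reduction $x'$, and let $\tilde\scrG$ be its $p$-divisible $\calO$-module. Both $A$ and $\tilde\scrG$ are defined over a finite extension of $W$. A point $y'$ of infinite level above $A$ gives an isomorphism $T_p\tilde\scrG\cong\calO^2$.

A matrix $b\in G_\rmS(\Q_p)$ of type $(i,j)$ lies in $G'(\Q_p)$ and has similitude factor $p^{i+j}$. The point $y'b$ corresponds to an abelian variety $A_b$ with a $p$-power quasi-isogeny $A_b\to A$, which identifies the Tate module of its $p$-divisible $\calO$-module $\tilde\scrG_b$ with $b\calO^2$. Good reduction of abelian varieties is an isogeny invariant, and so is ordinarity by Step 1. This proves (1) for $G'$.

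Now let $x'$ be ordinary. We use the fact that the slope filtration of an ordinary $p$-divisible $\calO$-module lifts to every deformation \cite[Proposition 2.1.9]{Mo}. Thus $\scrG_1$ lifts to a $p$-divisible submodule $\tilde\scrG_1\subset\tilde\scrG$, and similarly we have $\tilde\scrG_{b,1}\subset\tilde\scrG_b$. Choose $y'$ so that $T_p\tilde\scrG_1=\calO\oplus0$.

The composite $\tilde\scrG_{b,1}\to\tilde\scrG/\tilde\scrG_1$ vanishes on the special fiber, so it vanishes by rigidity. Hence $\tilde\scrG_b\to\tilde\scrG$ induces quasi-isogenies on the submodules and on the quotients. As $b$ has type $(i,j)$, they are $p^i$ and $p^j$ times isomorphisms. Indeed this is clear on Tate modules, and Tate's full faithfulness theorem applies.

On the special fiber the quasi-isogeny respects the product decomposition. So the reduction of $A_b$ is obtained from $x'$ by modifying $\scrG_1\times\scrG_2$ by $(p^i,p^j)$, with similitude factor $p^{i+j}$. This point $x'_{i,j}$ depends only on $x'$ and $(i,j)$. By Step 1, $\Fr$ is the modification by $(p^{-d-e},p^{-e})$ with similitude factor $q^{-1}$. Therefore
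\begin{equation}\label{eq:Frob unitary}
\Fr(x'_{i,j})=x'_{i,j+d}\cdot z_0
\end{equation}
for a central element $z_0\in G'(\Q_p)$ which is independent of $x'$, $i$ and $j$.

\emph{Step 3: transfer to $G_\rmS$.} Fix an $\Omega$-point of infinite level on the Shimura variety of $T_E$. It defines a $G_\rmS(\A_f)$-equivariant map $\iota$ from $\Sh_\Omega$ to the Shimura variety of $G''$, and a compatible map $\iota:\scrS_W\to\scrS''_W$. The latter is an isomorphism on each connected component by (U1). It is also injective on the set of components, since these are separated by $\nu$, and $\nu$ extends to $G''$. So it is injective.

Let $x\in X(\Fpbar)$. Choose $\tilde x\in\scrS(\Fpbar)$ above $x$, and $\gamma\in G''(\A_f^p)$ such that $\iota(\tilde x)\gamma$ comes from a point $x'$ of $\scrS'$. A lift of $x$ to $\calO_\Omega$ determines a lift of $\tilde x$, and hence a lift $A$ of $x'$. Take $y'$ as in Step 2. The level of $\scrS''$ at $p$ is $K_p\cdot\calO_{E,p}^\times$, so our lift of $\tilde x$ has a preimage $y\in\Sh(\Omega)$ with $\iota(y)\gamma\in y'\calO_{E,p}^\times$. Then $\iota(yb)\gamma$ and $y'b$ have the same image in $\scrS''$. This gives (1).

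If $x$ is ordinary, it also shows that the reduction $\tilde x_{i,j}\in\scrS(\Fpbar)$ of $yb$ satisfies $\iota(\tilde x_{i,j})\gamma=x'_{i,j}$. Since $\iota$ is injective, $\tilde x_{i,j}$ is independent of the lift of $x$ and of the choice of $b$ of type $(i,j)$. We let $x_{i,j}$ be its image in $X$.

It remains to compute Frobenius. By the reciprocity law for tori, it acts on $\scrS_E(\Fpbar)$ as translation by an element of $E_p^\times=T_E(\Q_p)$. So \eqref{eq:Frob unitary} gives
$$\iota(\Fr(\tilde x_{i,j}))=\iota(\tilde x_{i,j+d})\cdot z$$
for a fixed $z\in E_p^\times$. Let $T^1\subset T_E$ be the kernel of the norm to $T_F$; then $T^1(\Q)$ is discrete in $T^1(\A_f)$. The character $(b,t)\mapsto t/\bar t$ of $G''$ induces a map from $\pi_0(\scrS''_W)$ to $T^1(\Q)\backslash T^1(\A_f)/T^1(\Z_p)$, which is constant on the image of $\iota$. Hence $z/\bar z\in T^1(\Q)T^1(\Z_p)$. As $z$ is trivial away from $p$, the rational factor is $1$, and $z/\bar z$ is a unit. Thus $z\in p^c\calO_{E,p}^\times$ for some integer $c$, and $\Fr(x_{i,j})=x_{i+c,j+c+d}$.
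\end{proof}

\subsection{Proof of the congruence relation}
Take $c$ as in Proposition \ref{prop:points}, so that $\Phi(x_{i,j})=x_{i,j+d}$.

For $h\in GL_2(F_\fkp)$, let $\scrY_h$ be the normalization of $\scrS_{K,W}\times_W\scrS_{K,W}$ in $\Sh_{K_h,W[1/p]}$. It is finite over this product and flat over $W$. Its special fiber $Y_h$ is therefore of pure dimension $d$.

Recall that every $\Fpbar$-point of a flat $W$-scheme of finite type is the specialization of an $\Omega$-point, which may be taken in any dense open subset. We apply this to the closure of the image of $\scrY_h$ in the product of $\scrS_{K,W}$ with a compactification of $\scrS_{K,W}$. By Proposition \ref{prop:points}(1) the closure misses the boundary. Hence $\pr_1$, and likewise $\pr_2$, extends to a proper map $\scrY_h\to\scrS_{K,W}$. Applying the same remark to $\scrY_h$ itself, we find from Proposition \ref{prop:points} that:
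\begin{itemize}
\item[($*$)] $\pr_1^{-1}(\ov U)=\pr_2^{-1}(\ov U)$. Every $\Fpbar$-point of this open subset $Y_h^\circ\subset Y_h$ maps to a pair $(x,x_{i,j})$, where $(i,j)$ is the type of an element of $K_phK_p$.
\end{itemize}
In particular $\pr_1$ is finite over $\scrS_{K,W}-\ov D$. It is flat over a neighborhood of the generic points of $\ov X$, because the local rings of $\scrS_{K,W}$ at those points are discrete valuation rings.

\begin{proof}[Proof of Theorem \ref{thm:congruence}(1)]
Let $[h]$ be the $d$-cycle $(\pr_1,\pr_2)_*[Y_h]$ on $\ov X\times\ov X$. By flatness, its fiber over a general point $x$ of the first factor is the specialization of the fiber over a lift of $x$. By Proposition \ref{prop:points}(2), this is the $0$-cycle
$$\sum_{b\in K_phK_p/K_p}x_{i(b),j(b)},$$
where $(i(b),j(b))$ is the type of $b$. We define $[t]$ by linearity for every $t$ in the spherical Hecke algebra at $\fkp$.

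The unnormalized Satake transform $K_phK_p\mapsto\sum_bu^{i(b)}v^{j(b)}$ is a ring homomorphism. It sends $T_\fkp$ to $qu+v$ and $S_\fkp$ to $uv$, so it sends $t_d$ to $q^du^d+v^d$. The general fiber of $[t_d]$ is therefore $q^dx_{d,0}+x_{0,d}$. Write $\Gr(f)$ for the graph of a map $f$, and put
$$\Xi=\Gr(\Phi^2)-(1\times\Phi)_*[t_d]+q^d\,\Gr(S_\fkp^d).$$
The general fiber of $\Xi$ is
$$x_{0,2d}-(q^dx_{d,d}+x_{0,2d})+q^dx_{d,d}=0.$$
By ($*$), an irreducible component of $\Xi$ which meets $\ov U\times\ov X$ dominates a component of $\ov U$. Distinct such components have disjoint general fibers, so there are none. By ($*$) again, $\Xi$ is supported on $\ov D\times\ov D$. Hence $\pr_2$ maps each irreducible component of $\Xi$ into a single $\ov D_\tau$.

Fix $\eta\in\rmH^d(\ov X,k(d))$. Let $Z=\sum m_N[N]$ be a $d$-cycle on $\ov X\times\ov X$ whose components are proper over the second factor. For any $\xi\in\rmH^d_c(\ov X,k)$, put
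$$I(Z,\xi)=\sum m_N\int_N\pr_1^*\eta\cup\pr_2^*\xi,$$
where $\int_N:\rmH^{2d}_c(N,k(d))\to k$ is the trace. For a finite map $f$ we have $I(\Gr(f),\xi)=\int_{\ov X}\eta\cup f^*\xi$ and $I((1\times f)_*Z,\xi)=I(Z,f^*\xi)$. The trace for the flat morphism $\scrY_h\to\mathrm{Spec}\,W$ commutes with base change \cite[XVIII, Th\'eor\`eme 2.9]{SGA4}. So $I([h],\xi)$ can be computed on the geometric generic fiber, where it equals $\int\eta\cup\pr_{1*}\pr_2^*\xi$. Altogether,
$$I(\Xi,\xi)=\int_{\ov X}\eta\cup(\Phi^2-t_d\Phi+q^dS_\fkp^d)\,\xi.$$
If $\xi$ vanishes on each $\ov D_\tau$, then $\pr_2^*\xi$ vanishes on each component of $\Xi$, and the left side is zero. As $\eta$ is arbitrary, Poincar\'e duality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:congruence}(2)]
Put $\Psi=S_\fkp^{-1}\Phi$, so that $\Psi(x_{i,j})=x_{i-1,j+1}$. The types occurring in $K_phK_p$ are $(-1,1)$, $(0,0)$ and $(1,-1)$. By ($*$), the finite map $Y_h^\circ\to\ov U\times\ov U$ has image in the union $\Delta$ of three closed subsets: the graph of $\Psi$, the diagonal, and the transposed graph of $\Psi$. Both projections $\Delta\to\ov U$ are finite.

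Some power of $\Psi$ is a power of $\Fr$, so $\Psi$ and $\Psi^2$ have finitely many fixed points. Any two of the three subsets therefore meet in a finite set. It follows that a class in $\rmH^2_c(\Delta,k)$ is zero as soon as it is zero on each of the three.

Let $\tilde\xi\in\rmH^2_c(\ov U,k)$ be the given class. It is fixed by $\Psi$, so $\pr_1^*\tilde\xi-\pr_2^*\tilde\xi$ vanishes on each of the three subsets, and hence on $\Delta$. Pulling back to $Y_h^\circ$ and extending by zero, we get $\pr_1^*\xi=\pr_2^*\xi$ in $\rmH^2_c(Y_h,k)$. Now apply the specialization map $\rmH^2_c(Y_h,k)\to\rmH^2_c(\Sh_{K_h,\Omega},k)$. It commutes with pullback along the proper maps $\pr_1$ and $\pr_2$.
\end{proof}

\section{Ihara's Lemma for Shimura surfaces}

From now on Assumption \ref{ass:l} holds, and $p$ is a $\lambda$-level raising prime.

\subsection{Statement of Ihara's Lemma}\label{sec:Ihara statement}
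Let $\fkm^\vee$ be the ideal defined like $\fkm$, but from the contragredient of $\Pi$. Poincar\'e duality exchanges the localizations at $\fkm$ and $\fkm^\vee$. We let $\fkn$ denote either ideal.

\begin{thm}[Ihara's Lemma]\label{thm:Ihara}
Let $d=2$ and $h=\diag(p^{-1},p)$. Then the map
$$\pr_1^*-\pr_2^*:\rmH^2_c(\Sh_{K,\Qbar},k)_\fkn\to\rmH^2_c(\Sh_{K_h,\Qbar},k)_\fkn$$
is injective.
\end{thm}

We first record what we need from the hypotheses. Every system of Hecke eigenvalues in $\ov k$ with kernel $\fkn$ has an associated Galois representation $\ov\rho$. It is obtained from $\ov\rho_{\Pi,\lambda}$ by a twist and an automorphism of $\ov k$. For $\tau\in\Sigma_\infty$, let $\ov\rho_\tau$ be the representation of $\Gamma$ obtained from $\ov\rho$ through the embedding $\tau:F\to\tilde F$. Then:
\begin{itemize}
\item[(a)] There is an element $\gamma$ of the commutator subgroup of $\Gamma$ such that every $\ov\rho_\tau(\gamma)$ has eigenvalues $\pm\sqrt{-1}$. In particular $\fkn$ is not Eisenstein.
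\item[(b)] $\ov\rho_\tau\otimes\ov\rho_{\tau'}$ is irreducible for $\tau\neq\tau'$.
\item[(c)] $\ov\rho(\Frob_\fkp)$ has eigenvalues $\epsilon$ and $\epsilon q$, where $\epsilon=\pm1$.
\item[(d)] $S_\fkp$ acts trivially on the localization at $\fkn$ of every cohomology group considered below.
\end{itemize}

Indeed, $\mathbf{LI}_{\mathrm{Ind}\,\ov\rho}$ provides a finite field $\F$ of characteristic $l$, a partition $\Sigma_\infty=\coprod_{i\in I}J_i$, and a surjection from an open subgroup of $\Gamma$ onto $SL_2(\F)^I$. On this subgroup, the conjugates of $\ov\rho_{\Pi,\lambda}$ indexed by $J_i$ are distinct Frobenius twists of the $i$-th projection. Since $l\geq5$, the group $SL_2(\F)^I$ is perfect, which gives (a). Steinberg's tensor product theorem gives (b). Both properties are insensitive to twists and to automorphisms of $\ov k$. Property (c) restates Definition \ref{def:lr}(3).

For (d), choose a prime $\fkq\notin\rmR\cup\{\fkp\}$ with the same class as $\fkp$ in $\Cl(K)$ and the same value under the central character of $\Pi$. Then $S_\fkp$ acts as $S_\fkq$, and $S_\fkq-1\in\fkn$. So $S_\fkp$ is unipotent on the localization. Its order is prime to $l$ by Assumption \ref{ass:l}(1), so it is trivial there.

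\subsection{Localized cohomology}
The next proposition is known; see \cite{Dim05} and \cite{CT}. We include a short proof, which adapts the induction of Caraiani--Tamiozzo \cite{CT} and uses no $p$-adic Hodge theory.

\begin{prop}\label{prop:vanishing}
Let $B'$ be any quaternion algebra over $F$, and let $Y$ be a Shimura variety for $B'$ over $\Qbar$, of sufficiently small level and of dimension $d$. Let $\rmR'\supset\rmR\cup\{\fkp\}$ be a finite set outside which the level is hyperspecial, and restrict $\fkn$ to $\bfT_{\rmR'}$. Then $\rmH^j_c(Y,k)_\fkn=\rmH^j(Y,k)_\fkn$, and this group vanishes for $j\neq d$.
\end{prop}

\begin{proof}
The first claim is trivial unless $B'=M_2(F)$. In that case it holds because the boundary cohomology is Eisenstein \cite[\S2.3]{CT}. We prove the second by induction on $d$, for $\fkm$ and $\fkm^\vee$ together. The case $d=0$ is trivial. By duality it suffices to treat $\rmH^j_c$ for $j>d$. Enlarging $\rmR'$ only strengthens the claim.

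By (a) and Chebotarev's theorem, there is a prime $r\equiv1\pmod l$, totally split in $F$ and prime to $\rmR'$, such that $\ov\rho(\Frob_\fkr)$ has eigenvalues $\pm\sqrt{-1}$ for all $\fkr\mid r$. We add these $\fkr$ to $\rmR'$, and we replace $Y$ by its geometric special fiber at $r$. Let $D\subset Y$ be the union of the Goren--Oort divisors.

By (S1) and induction, $\rmH^\bullet(D_J,k)_\fkn$ is concentrated in one degree. It is therefore the reduction of a torsion-free $\lambda$-adic cohomology group. If it were non-zero, then by Jacquet--Langlands $\fkn$ would come from a Hilbert cusp form which is an unramified twist of the Steinberg representation at some $\fkr\mid r$. By local-global compatibility \cite{Car,Tay}, the eigenvalues of $\ov\rho(\Frob_\fkr)$ would then have ratio $r\equiv1$. But their ratio is $-1$. So $\rmH^\bullet(D_J,k)_\fkn=0$ for all $J\neq\emptyset$.

By Mayer--Vietoris, $\rmH^\bullet(D,k)_\fkn=0$ for both choices of $\fkn$. Since $D$ is proper, duality gives $\rmH^\bullet_D(Y,k)_\fkn=0$. Let $u:Y\to Y^*$ be the minimal compactification, and consider the exact sequence
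$$\rmH^j_D(Y,k)\to\rmH^j_c(Y,k)\to\rmH^j(Y^*-D,u_!k).$$
For $j>d$ the last term is zero, by (S2) and Artin's vanishing theorem. The first map is Hecke equivariant, so $\rmH^j_c(Y,k)_\fkn=0$.
\end{proof}

\begin{cor}\label{cor:char zero}
Let $H=\rmH^d_c(\Sh_K(G_{\rmS,\rmT})_{\Qbar},k)_\fkn$.

(1) The operator $t_d-(1+q^d)$ is nilpotent on $H$.

(2) Suppose that $\Sigma_\infty-\rmS=\{\tau,\tau'\}$. Then every irreducible $\Gamma$-subquotient of $H\otimes\ov k$ is a twist of some $\ov\rho_\tau\otimes\ov\rho_{\tau'}$ by a character.
\end{cor}

\begin{proof}
By Proposition \ref{prop:vanishing}, $H$ is the reduction of a lattice in a sum of isotypic parts of the $\lambda$-adic cohomology. These parts belong to cuspidal representations $\Pi'$ which are unramified at $\fkp$, and whose Galois representations $\rho_{\Pi'}$ lift one of the $\ov\rho$. The eigenvalues of $T_\fkp$ and $qS_\fkp$ on $\Pi'$ are the trace and determinant of $\rho_{\Pi'}(\Frob_\fkp)$. Since $d$ is even, (1) follows from (c).

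In the situation of (2), the semisimplification of the $\Pi'$-isotypic part, as a $\Gamma$-module, is a sum of copies of a character twist of $\rho_{\Pi',\tau}\otimes\rho_{\Pi',\tau'}$. This is the theorem of Langlands, Brylinski--Labesse \cite{BL} and Reimann \cite{Rei}; see \cite[\S5]{Nek}. Now use (b) and the Brauer--Nesbitt theorem.
\end{proof}

\subsection{Proof of Ihara's Lemma}
The kernel of $\pr_1^*-\pr_2^*$ is stable under the commuting actions of $\Gamma$ and $\bfT_{\rmR\cup\{\fkp\}}$. Suppose that it is non-zero. After extending scalars to $\ov k$, it contains an irreducible $\Gamma$-submodule $N$ on which $\bfT_{\rmR\cup\{\fkp\}}$ acts by scalars. By Corollary \ref{cor:char zero}(2), $N$ is a twist of some $\ov\rho_\tau\otimes\ov\rho_{\tau'}$.

Let $L$ be the Galois closure over $\Q$ of the extension of $F$ cut out by $\ov\rho$. It is unramified at $p$. Choose an odd prime $r\neq p,l$, prime to $\rmR$, with the same Frobenius class as $p$ in $\Gal(L/\Q)$. Then $\fkr=r\calO_F$ is prime. The element $\Frob_r^g$ lies in $\Gamma$, and by (c) its eigenvalues on each of $\ov\rho_\tau$ and $\ov\rho_{\tau'}$ have ratio $q^{\pm1}$. Since $q^2\neq1$ in $k$, it has three distinct eigenvalues on $N$.

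We now apply \S2 and \S3 with $r$ in place of $p$. By Theorem \ref{thm:GO}, each of the two Goren--Oort divisors in characteristic $r$ is geometrically a disjoint union of projective lines, indexed by the Shimura set
$$G_{\Sigma_\infty}(\Q)\backslash G_{\Sigma_\infty}(\A_f)/K.$$
The restriction of a class $\xi\in N$ to the divisor is thus a function $f$ on this set. The maps $\pr_1$ and $\pr_2$ are prime-to-$r$ Hecke maps. So they are finite \'etale in characteristic $r$, they respect the indexing, and they send each projective line isomorphically onto its image. The equality $\pr_1^*\xi=\pr_2^*\xi$ therefore gives
$$f(a)=f(ah)\qquad\text{for all }a\in G_{\Sigma_\infty}(\A_f).$$

The group generated by $K_p$ and $h$ contains both unipotent subgroups, and hence $SL_2(F_\fkp)$. By strong approximation for the norm one group of $B_{\Sigma_\infty}$, the function $f$ factors through the reduced norm. Only Eisenstein systems of eigenvalues occur in the space of such functions. But the Hecke operators away from $\fkr$ act on $f$ by the same scalars as on $\xi$, and these are not Eisenstein by (a). So $f=0$.

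Thus Theorem \ref{thm:congruence}(1), at the prime $r$, applies to every $\xi\in N$. Since $T_\fkr$ and $S_\fkr$ act on $N$ by scalars, it shows that $\Frob_r^g$ has at most two eigenvalues on $N$. This contradiction proves Theorem \ref{thm:Ihara}. \qed

\section{Abel--Jacobi map and geometric level raising}

\subsection{The level raising subgroup}\label{sec:lr subgroup}
Let $X_\fka$ be one of the surfaces in \eqref{eq:GO cycle}, and let $D$ be the union of its two Goren--Oort divisors. Each of these is a $\bbP^1$-bundle over a Shimura set. Frobenius acts on all these sets by the same power of $S_\fkp$, and the integer $n$ of Definition \ref{def:lr} is its order. Put
$$\rmK(\fka)=\ker\Big(\bigoplus_{C}\F_q(C)^\times\otimes k\xrightarrow{\ \mathrm{div}\ }\bigoplus_{x}k\Big),$$
where $C$ runs over the irreducible components of $D$, and $x$ over its closed points.

Each $C$ is a projective line over a subfield of $\F_{q^n}$. By Definition \ref{def:lr}(4), constants vanish in $\F_q(C)^\times\otimes k$. So an element of $\rmK(\fka)$ amounts to a family of divisors of degree zero on the curves $C$, with coefficients in $k$ and with sum zero. This is the same as a Galois invariant $1$-cycle on the dual graph of $\ov D$, which is the description used in \cite[\S\S5.2--5.3]{Zhou}.

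A family of rational functions on curves whose divisors add up to zero defines a class in $\Ch^2(X_\fka,1,k)$.

\begin{defn}[{\cite[\S5.3]{Zhou}}]
The group $\Ch_{\mathrm{lr}}^{g/2+1}(X_\emptyset,1,k)$ is the sum, over all $\fka$, of the images of the maps
$$\rmK(\fka)\to\Ch^2(X_\fka,1,k)\xrightarrow{\ i_{\fka*}\pi_\fka^*\ }\Ch^{g/2+1}(X_\emptyset,1,k).$$
\end{defn}

These maps are Hecke equivariant. The cycle class map commutes with pullback and proper pushforward, and on units it is the Kummer map \cite{GL}.

\begin{lem}\label{lem:supports}
The groups $\rmK(\fka)$ and $\rmH^3_D(X_\fka,k(2))$ have the same image in $\rmH^3(X_\fka,k(2))$.
\end{lem}

\begin{proof}
Let $P$ be a finite set of closed points of $D$ which contains the singular points. Excision and purity give an exact sequence
$$0\to\rmH^3_D(X_\fka,k(2))\to\rmH^1(D-P,k(1))\to\bigoplus_{x\in P}k.$$
In the limit over $P$, Kummer theory identifies the middle term with $\bigoplus_C\F_q(C)^\times\otimes k$ and the last map with $\pm\mathrm{div}$. So $\rmH^3_D(X_\fka,k(2))\cong\rmK(\fka)$. The cycle class of $(f_C)\in\rmK(\fka)$ is supported on $D$, and at the generic points of $D$ it is given by the Kummer classes of the $f_C$. Up to sign, it is therefore the image of $(f_C)$ under this isomorphism.
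\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $X$ be any of the special fibers of \S\ref{sec:basics}, of dimension $d>0$. Poincar\'e duality over $\F_q$ identifies the dual of $\rmH^{d+1}(X,k(d/2+1))_\fkm$ with $\rmH^d_c(X,k(d/2-1))_{\fkm^\vee}$. By Proposition \ref{prop:vanishing} and the Hochschild--Serre spectral sequence,
\begin{equation}\label{eq:dual}
\rmH^d_c(X,k(d/2-1))_{\fkm^\vee}\cong\ker\big(\Fr-q^{d/2-1}\ \big|\ \rmH^d_c(\ov X,k)_{\fkm^\vee}\big).
\end{equation}

\begin{prop}\label{prop:Gysin}
Let $d\geq4$, and let $i_\tau:D_\tau\to X$ be the inclusion. Then the map
$$\sum_\tau i_{\tau*}\pi_\tau^*:\bigoplus_{\tau\notin\rmS}\rmH^{d-1}(X_\tau,k(d/2))_\fkm\to\rmH^{d+1}(X,k(d/2+1))_\fkm$$
is surjective.
\end{prop}

\begin{proof}
Let $\xi$ be an element of \eqref{eq:dual} which annihilates the image. Then $\pi_{\tau*}i_\tau^*\xi=0$ for all $\tau$. The $\bbP^1$-bundle $\pi_\tau$ gives an exact sequence
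$$\rmH^d(\ov X_\tau,k)\to\rmH^d(\ov D_\tau,k)\xrightarrow{\ \pi_{\tau*}\ }\rmH^{d-2}(\ov X_\tau,k(-1)).$$
As $X_\tau$ has dimension $d-2$, the first term vanishes at $\fkm^\vee$ by Proposition \ref{prop:vanishing}. So $i_\tau^*\xi=0$ for all $\tau$.

By Theorem \ref{thm:congruence}(1) and (d), the class $\xi$ is killed by $\mu^2-t_d\mu+q^d$, where $\mu=q^{d/2-1}$. By Corollary \ref{cor:char zero}(1), this operator is the sum of a nilpotent operator and the scalar
$$(\mu-1)(\mu-q^d)=-\mu\,(q^{d/2-1}-1)(q^{d/2+1}-1).$$
Both exponents lie between $1$ and $g$, so the scalar is non-zero by Definition \ref{def:lr}(2). Hence $\xi=0$.
\end{proof}

\begin{prop}\label{prop:surface}
Let $d=2$. Then $\rmH^3_D(X,k(2))_\fkm\to\rmH^3(X,k(2))_\fkm$ is surjective.
\end{prop}

\begin{proof}
By excision, we must show that the restriction $\rmH^3(X,k(2))_\fkm\to\rmH^3(U,k(2))_\fkm$ is zero. Its dual is the map $\rmH^2_c(U,k)_{\fkm^\vee}\to\rmH^2_c(X,k)_{\fkm^\vee}$. Let $\xi$ lie in the image of the dual, and view it in $\rmH^2_c(\ov X,k)_{\fkm^\vee}$ by \eqref{eq:dual}. It comes from a class in $\rmH^2_c(\ov U,k)_{\fkm^\vee}$ which is fixed by $\Fr$, and also by $S_\fkp$ in view of (d). Theorem \ref{thm:congruence}(2) gives $\pr_1^*\xi=\pr_2^*\xi$. So $\xi=0$ by Theorem \ref{thm:Ihara}.
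\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:Gysin} successively in dimensions $g,g-2,\dots,4$. By base change, each composite of the maps $i_{\tau*}\pi_\tau^*$ is the map $i_{\fka*}\pi_\fka^*$ attached to one of the diagrams \eqref{eq:GO cycle}. Hence
$$\sum_\fka i_{\fka*}\pi_\fka^*:\bigoplus_\fka\rmH^3(X_\fka,k(2))_\fkm\to\rmH^{g+1}(X_\emptyset,k(g/2+1))_\fkm$$
is surjective. By Lemma \ref{lem:supports} and Proposition \ref{prop:surface}, the cycle class map sends $\rmK(\fka)_\fkm$ onto $\rmH^3(X_\fka,k(2))_\fkm$ for every $\fka$. This proves the first assertion. The second follows because $\rmH^1(\F_q,-)$ is right exact on finite modules.
\end{proof}

\end{document}
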